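\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}

\title{A Maximum Principle Proof of the Rigidity of Conformally Compact Manifolds with Round Conformal Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a conformally compact manifold $(M^{n+1},g)$ with round conformal infinity, $\Ric\geq -ng$, and scalar curvature approaching $-n(n+1)$ fast enough is the hyperbolic space. We obtain a map to Minkowski space by solving a linear equation, and two applications of the maximum principle show that it is an isometry onto the hyperboloid. No pole is needed.
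\end{abstract}

\section{Introduction}

Under suitable curvature conditions, hyperbolic space is determined by its behavior at infinity. Min-Oo \cite{mo} and Andersson and Dahl \cite{ad} proved results of this kind for spin manifolds. Qing \cite{q} used the positive mass theorem to treat Einstein manifolds with $3\leq n\leq 6$ without the spin condition, and Bonini, Miao and Qing \cite{bmq} extended his method to $\Ric\geq -ng$. Shi and Tian \cite{st} treated manifolds with a pole under a decay condition on the sectional curvatures. Dutta \cite{d} proved the theorem below for manifolds with a pole. He estimates the shape operators of the distance spheres, extracts a Lipschitz limit metric at infinity, and then uses the sharp Sobolev inequality, Obata's theorem and volume comparison. Dutta and Javaheri \cite{dj} dropped the pole, and Li, Qing and Shi \cite{lqs} completed their argument by a study of the cut locus. In the Einstein case, Chen, Lai and Wang \cite{clw} and Raulot \cite{r} gave shorter proofs that rest on a Yamabe problem with boundary. See Wang and Wang \cite{ww1,ww2} for the range of validity of that method and its extension to a Ricci lower bound. The proof given here needs only the Gauss equation, Bochner's formula, the maximum principle and standard linear elliptic theory.

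We first fix the terminology.

\begin{definition}
Let $M$ be the interior of a compact connected manifold $\bar M$ with boundary $\partial M$. A \emph{defining function} is a smooth function $\rho$ on $\bar M$ that is positive in $M$ and has $\rho=0$, $d\rho\neq0$ on $\partial M$. A complete metric $g$ on $M$ is \emph{conformally compact} if $\bar g=\rho^2g$ extends to a smooth metric on $\bar M$. Its \emph{conformal infinity} is $\partial M$ with the conformal class of the metric induced by $\bar g$.
\end{definition}

If $|d\rho|_{\bar g}=1$ on $\partial M$, then every metric in the conformal infinity is induced by a \emph{geodesic} defining function, that is, one with $|d\rho|_{\bar g}=1$ near $\partial M$ \cite[Lemma 5.2]{gl}. We write $\gamma_0$ for the unit round metric on $S^n$ and $R$ for the scalar curvature of $g$.

\begin{theorem}\label{main}
Let $(M^{n+1},g)$, $n\geq2$, be conformally compact with conformal infinity $(S^n,[\gamma_0])$, and let $t$ be the distance from a point $p\in M$. If
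\[
\Ric\geq-ng\qquad\text{and}\qquad |R+n(n+1)|=o(e^{-2t}),
\]
then $(M,g)$ is isometric to the hyperbolic space $\mathbb H^{n+1}$.
\end{theorem}

This contains the main theorem of \cite{d}, in which $p$ is a pole and $n\geq3$. The compactification is taken to be smooth there as well, although we use only two derivatives (Remark \ref{reg}). The statement without a pole is due to \cite{dj,lqs}, so only the proof is new.

The closest earlier arguments are those of Lee, Qing, and Bonini, Miao and Qing. Lee \cite{l} observed that $|\nabla u|^2-u^2$ is subharmonic when $\Delta u=(n+1)u$, and bounded it by the maximum principle. Qing \cite{q} constructed, in the Einstein case, the $n+2$ eigenfunctions that we use. In \cite{q,bmq} Lee's bound is applied to a positive eigenfunction, and equality is then forced by the positive mass theorem. The new step here is to apply the bound also to the eigenfunctions that change sign, at points where they vanish. This produces a superharmonic function, and the maximum principle takes the place of the positive mass theorem.

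The argument runs as follows. Let $\mathbb R^{n+1,1}$ carry the product $\langle a,a'\rangle=-a_0a'_0+\sum_{i\geq1}a_ia'_i$, and for a map $Y:M\to\mathbb R^{n+1,1}$ write $Y_a=\langle a,Y\rangle$. In Section 2 we transplant the position vector of the hyperboloid to the end of $M$ and check that it almost solves $\Delta X=(n+1)X$. In Section 3 we correct it to an exact solution $F$ and prove that $|\nabla F_a|^2\leq F_a^2+\langle a,a\rangle$ for every $a$. In Section 4 we deduce that $\langle F,F\rangle$ is at most $-1$ and is superharmonic. As it tends to $-1$ at infinity, it is constant, and $F$ is the required isometry.

\section{Asymptotics of the Model Map}

The hypotheses of Theorem \ref{main} are in force from now on. Barred quantities refer to $\bar g$, and $o(\cdot)$ and $O(\cdot)$ are uniform as $\rho\to0$. For any defining function, the conformal change formulas read
\begin{align}
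\Ric+ng&=\overline{\Ric}+(n-1)\frac{\bar\nabla^2\rho}{\rho}+\Big(\frac{\bar\Delta\rho}{\rho}+n\,\frac{1-|d\rho|_{\bar g}^2}{\rho^2}\Big)\bar g,\label{ric}\\
\Delta u&=\rho^2\bar\Delta u-(n-1)\rho\,\bar g(d\rho,du).\label{lap}
\end{align}
The trace of \eqref{ric} gives $R=-n(n+1)|d\rho|^2_{\bar g}+O(\rho)$, so our hypothesis on $R$ forces $|d\rho|_{\bar g}=1$ on $\partial M$. We may therefore take $\rho$ to be a geodesic defining function inducing $\gamma_0$. On a collar $[0,\rho_0)\times S^n$ we then have
\begin{equation}\label{collar}
\bar g=d\rho^2+\gamma_\rho ,
\end{equation}
where the $\gamma_\rho$ are metrics on $S^n$. Let $\theta$ be the projection of the collar to $S^n\subset\mathbb R^{n+1}$, and define $r$ by $\rho=2e^{-r}$. On the collar $|\nabla r|=1$. Thus $\max(r,r_0)$ is $1$-Lipschitz on $M$ for large $r_0$, which gives $t\geq r-r_0$ and
\begin{equation}\label{decay}
R+n(n+1)=o(\rho^2).
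\end{equation}

\begin{lem}\label{mean}
We have $\Delta r=n\coth r+o(\rho^2)$.
\end{lem}

\begin{proof}
The tensor $\Ric+ng$ is nonnegative, and its $\bar g$-trace is $o(1)$ by \eqref{decay}. Hence its $\bar g$-norm is $o(1)$. With $h=\bar\Delta\rho/\rho$, formula \eqref{ric} becomes
\begin{equation}\label{small}
\overline{\Ric}+(n-1)\rho^{-1}\bar\nabla^2\rho+h\bar g=o(1).
\end{equation}
Take the trace, and also evaluate on $\nu=\bar\nabla\rho$, for which $\bar\nabla^2\rho(\nu,\nu)=0$. This gives
\[
\bar R=-2nh+o(1),\qquad \overline{\Ric}(\nu,\nu)=-h+o(1).
\]
In particular $h$ is bounded, so $\bar\nabla^2\rho=O(\rho)$ by \eqref{small}, and $\partial M$ is totally geodesic for $\bar g$. The Gauss equation on $\partial M$ now yields
\[
n(n-1)=\bar R-2\,\overline{\Ric}(\nu,\nu)+o(1)=-2(n-1)h+o(1),
\]
so $h\to-n/2$. By \eqref{lap}, $\Delta r=n-h\rho^2=n(1+\rho^2/2)+o(\rho^2)$. Finally, $\coth r=1+\rho^2/2+O(\rho^4)$.
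\end{proof}

Let $X:M\to\mathbb R^{n+1,1}$ be any smooth map which near $\partial M$ is given by
\[
X=(\cosh r,\ \theta\sinh r).
\]
Near $\partial M$ it satisfies $\langle X,X\rangle=-1$. Put $L=\Delta-(n+1)$.

\begin{lem}\label{model}
For every $a\in\mathbb R^{n+1,1}$,
\[
LX_a=o(\rho),\qquad |\nabla X_a|^2-X_a^2\to\langle a,a\rangle,\qquad |X_a|+|\nabla X_a|=O(\rho^{-1}).
\]
\end{lem}

\begin{proof}
Write $a=(a_0,b)$ and $\varphi=b\cdot\theta$, so that $X_a=\varphi\sinh r-a_0\cosh r$ and $\nabla\varphi\perp\nabla r$. By \eqref{lap} and \eqref{collar}, $\Delta\varphi=\rho^2\Delta_{\gamma_\rho}\varphi$ and $|\nabla\varphi|^2=\rho^2|d\varphi|^2_{\gamma_\rho}$. Since $\rho\sinh r\to1$ and $\varphi$ is a first spherical harmonic,
\[
\sinh^2r\,\Delta\varphi=-n\varphi+o(1),\qquad \sinh^2r\,|\nabla\varphi|^2=|b|^2-\varphi^2+o(1).
\]
Together with Lemma \ref{mean}, this gives
\begin{align*}
\Delta\cosh r&=\cosh r+\sinh r\,\Delta r=(n+1)\cosh r+o(\rho),\\
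\Delta(\varphi\sinh r)&=\varphi\Big(\sinh r+n\,\frac{\cosh^2r-1}{\sinh r}\Big)+o(\rho)=(n+1)\varphi\sinh r+o(\rho),
\end{align*}
which is the first claim. For the second,
\begin{align*}
|\nabla X_a|^2-X_a^2&=(\varphi\cosh r-a_0\sinh r)^2-(\varphi\sinh r-a_0\cosh r)^2+\sinh^2r\,|\nabla\varphi|^2\\
&=(\varphi^2-a_0^2)+(|b|^2-\varphi^2)+o(1).
\end{align*}
The third follows from the second and $X_a=O(\rho^{-1})$.
\end{proof}

\section{Gradient Bound on the Eigenfunctions}

The error in Lemma \ref{model} is removed by a standard barrier argument (compare \cite{gl,l}), which we include for completeness.

\begin{lem}\label{solve}
If $f\in C^\infty(M)$ and $f=o(\rho)$, then $Lw=f$ has a smooth solution with $|w|+|\nabla w|=o(\rho)$.
\end{lem}

\begin{proof}
For large $j$, solve $Lw_j=f$ on the compact domain $M_j=\{r\leq j\}$ with $w_j=0$ on $\partial M_j$. The maximum principle gives $|w_j|\leq K:=\sup|f|$. By interior estimates, a subsequence converges locally smoothly to a solution $w$ on $M$.

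On the collar, $L\rho^s=(s^2-s\Delta r-n-1)\rho^s$, and $\Delta r\to n\geq2$. So, given $\varepsilon>0$, there is $\delta>0$ such that
\[
L\rho\leq-\rho,\qquad L\rho^2\leq0,\qquad |f|\leq\varepsilon\rho\qquad\text{on }\{\rho\leq\delta\}.
\]
The function $B=\varepsilon\rho+K\rho^2/\delta^2$ satisfies $LB\leq-|f|$ on $M_j\cap\{\rho\leq\delta\}$, and $B\geq|w_j|$ on the boundary of this set. Hence $|w_j|\leq B$ there, and $|w|\leq B$ on $\{\rho\leq\delta\}$. As $\varepsilon$ is arbitrary, $w=o(\rho)$.

For $x$ near $\partial M$, center collar coordinates at $x$ and divide them by $\rho(x)$. On the coordinate ball of radius $1/2$, the metric $g$ is then uniformly equivalent to the Euclidean one, its coefficients are uniformly bounded in $C^1$, and $\rho\leq2\rho(x)$. The interior gradient estimate \cite[Theorem 8.32]{gt} bounds $|\nabla w|(x)$ by a fixed multiple of the supremum of $|w|+|f|$ on this ball, which is $o(\rho(x))$.
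\end{proof}

\begin{lem}\label{grad}
There is a smooth map $F:M\to\mathbb R^{n+1,1}$ such that $\Delta F=(n+1)F$, $\langle F,F\rangle\to-1$ at $\partial M$, and
\begin{equation}\label{key}
|\nabla F_a|^2\leq F_a^2+\langle a,a\rangle\qquad\text{on $M$, for every }a\in\mathbb R^{n+1,1}.
\end{equation}
\end{lem}

\begin{proof}
Solve $LW=LX$ componentwise by Lemma \ref{solve}, and put $F=X-W$. Then $LF=0$. Since $W$ and $\nabla W$ are $o(\rho)$, while $X$ and $\nabla X$ are $O(\rho^{-1})$, quadratic expressions in $F$ and $\nabla F$ have the same limits as those in $X$ and $\nabla X$. Thus $\langle F,F\rangle\to-1$, and $u=F_a$ satisfies $|\nabla u|^2-u^2\to\langle a,a\rangle$. Bochner's formula and $\Delta u=(n+1)u$ give Lee's identity
\[
\tfrac12\Delta\big(|\nabla u|^2-u^2\big)=|\nabla^2u-ug|^2+(\Ric+ng)(\nabla u,\nabla u).
\]
The right side is nonnegative, so \eqref{key} follows from the maximum principle.
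\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be as in Lemma \ref{grad}, and put $P=\langle F,F\rangle$. Taking $a=F(x)$ in \eqref{key} and evaluating at $x$ gives $P(x)^2+P(x)\geq0$. So $P$ takes no value in $(-1,0)$. Since $M$ is connected and $P\to-1$ at $\partial M$, we conclude that
\[
P\leq-1\qquad\text{on }M.
\]

Fix $x\in M$. The vector $F(x)$ is timelike, so there is a Lorentz orthonormal basis $e_0,\dots,e_{n+1}$ with $e_0$ parallel to $F(x)$. Put $u_i=F_{e_i}$, so that $P=-u_0^2+\sum_{i\geq1}u_i^2$ on $M$. For $i\geq1$ we have $u_i(x)=0$ and $\langle e_i,e_i\rangle=1$, so \eqref{key} gives $|\nabla u_i|(x)\leq1$. Therefore, at $x$,
\begin{equation}\label{super}
\tfrac12\Delta P=(n+1)P-|\nabla u_0|^2+\sum_{i=1}^{n+1}|\nabla u_i|^2\leq(n+1)(P+1)\leq0.
\end{equation}
Thus $P$ is superharmonic on $M$. It tends to $-1$ at $\partial M$, so $P\geq-1$ by the maximum principle. Hence $P\equiv-1$, and $F$ maps $M$ into one sheet $\mathbb H^{n+1}$ of the hyperboloid.

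Equality now holds in \eqref{super}, so $|\nabla u_1|(x)=1$. As $e_1$ can be any unit vector in $F(x)^\perp=T_{F(x)}\mathbb H^{n+1}$, the linear map
\[
T_{F(x)}\mathbb H^{n+1}\to T_xM,\qquad a\mapsto\nabla F_a(x),
\]
is an isometry between spaces of dimension $n+1$. Its adjoint is $dF_x$, which is therefore an isometry too. So $F:M\to\mathbb H^{n+1}$ is a local isometry. It is a covering because $M$ is complete, and it is an isometry because $\mathbb H^{n+1}$ is simply connected.
\end{proof}

\begin{rem}\label{reg}
Smoothness at the boundary was used only to obtain the normal form \eqref{collar}. The rest of the proof applies unchanged whenever $\rho^2g$ has this form with $\gamma_\rho$ smooth for $\rho>0$ and $C^2$ up to $\rho=0$.
\end{rem}

\begin{rem}
Inequality \eqref{key} says that $a\mapsto(F_a(x),\nabla F_a(x))$ does not increase the Lorentzian quadratic form. The linear algebra leading to \eqref{super} is an instance of the known fact that the adjoint of a $J$-contractive matrix is $J$-contractive \cite{p}.
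\end{rem}

\end{document}
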